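# Order k + 3/2 for a pressure-robust, Reynolds-semi-robust Hybrid High-Order method on polytopal meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known pressure-robust hybrid methods with face unknowns of degree $k$ approximate unsteady Navier–Stokes flows with order $k+\frac12$, uniformly in the viscosity $\nu$. We construct a method with the standard Hybrid High-Order (HHO) unknowns of degree $k\ge0$ and a face-neighbour stencil whose error is $O(\nu^{1/2}h^{k+1}+h^{k+3/2})$ on general polytopal meshes. On convex domains its $L^\infty(L^2)$ error is $O(h^{k+2}/\sqrt{\nu+h})$ for all $\nu\in(0,1]$. The exponent $k+\frac32$ is sharp for the method.

## 1. Known results and what is new

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope. On $(0,t_F)\times\Omega$ we consider
$$\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0.\tag{1}$$
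In this section $\nu\le1$, and $K$ denotes a constant that depends on norms of $u$, but not on $p$, $h$ or, explicitly, $\nu$.

**Previous results.** On polytopal meshes, the best result known to us is due to Castanon Quiroz and Di Pietro [1]. Their face velocities and pressures have degree $k$. Their cell velocities have degree $k$ if $k\le1$, and $k+1$ otherwise. They bound the velocity error in the $L^\infty(L^2)$ and energy norms by
$$K\,(\nu^{1/2}h^{k+1}+h^{k+1/2}).$$
Their hypotheses include
$$u\in L^2(W^{1,\infty})\cap L^2\big(H^2(\Omega)\cap H^{k+2}(\mathcal T_h)\big),\qquad \partial_tu\in L^2\big(H^1(\Omega)\cap H^{k+1}(\mathcal T_h)\big).\tag{2}$$
They require star-shaped cells, each split into simplices with a common vertex.

On simplicial meshes, the hybrid method of [2] and its extension to magnetohydrodynamics [3] have order $k+\frac12$ when convection dominates and $k+1$ when diffusion dominates. Pressure-robust finite elements of degree $r$ have order $r+\frac12$ when $\nu\lesssim h$ [4, 5, 6].

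**New results.** We introduce a scheme in which all unknowns have degree $k$, and prove the following.

| Result | Hypotheses | Velocity error |
|---|---|---|
| Theorem 1(a) | (2) only | $\le Kh^{k+1}$ |
| Theorem 1(b) | (2), $u$ bounded, $\partial_tu\in L^1(H^{k+3/2})$ | $\le K(\nu^{1/2}h^{k+1}+h^{k+3/2})$ |
| Theorem 2 | $\Omega$ convex, $u\in W^{1,1}(H^{k+2})\cap L^1(W^{1,\infty})$ | $\le Kh^{k+2}/\sqrt{\nu+h}$ in $L^\infty(L^2)$ |
| Theorem 3 | an explicit family of examples | $\ge c_*h^{k+3/2}$ |

Thus we gain half an order under the hypotheses of [1], and a full order with half a derivative more on $\partial_tu$. For example, order $3/2$ in three dimensions needs 3 unknowns per face and 4 per cell, against 9 and 16 in [1].

As in [1], two unknowns interact only if they belong to the same cell or to two cells sharing a face. We need neither star-shaped cells nor a common vertex. The Gronwall exponent contains only $\int\|\nabla u\|_{L^\infty}$.

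**Scope.** The gain is at fixed unknowns and fixed block stencil. Our reconstructed velocity has degree $k+1$, so we do not settle the question in [7] of robust optimal order for standard finite element spaces. Our mass matrix couples face neighbours, whereas that of [1] is cell-local. As in [1], time is continuous.

**Ideas used.** The polynomial reconstruction and the viscous form are standard in HHO [8, 9]. Divergence-preserving test functions go back to Linke [10]. Averaging the highest normal moments was used by Lederer, Lehrenfeld and Schöberl [11]. Our skew-symmetrisation is similar to that of Li and Rui [12]. The gradient-jump penalty is the continuous interior penalty [13], which [14, 15] use with virtual elements for steady linear problems. Splitting the convective derivative into a gradient and a complement is an idea from [1]. Here it leads to an exact identity on the mesh faces (Lemma 4), which is the key step.

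## 2. The scheme

### 2.1 Meshes and unknowns

The meshes $\mathcal T_h$ are regular in the sense of [9, Definition 1.9]. The cells $T$ are connected polytopes with planar faces $F$. There is a shape-regular matching simplicial submesh whose simplices in $T$ have diameter comparable to $h_T$. We assume $h=\max h_T\le1$, and do not assume quasi-uniformity. The constants in $\lesssim$ and $\simeq$ depend only on $\Omega$, $k$ and the mesh regularity.

We use the following facts from [9, Chapter 1]. The number $N_T$ of faces of $T$ and the number of simplices in $T$ are bounded, and $h_F\simeq h_T$. The usual scaled inverse, trace and Poincaré inequalities hold on cells. The $L^2$-projectors $\pi_T^k$ and $\pi_F^k$ onto polynomials of degree $\le k$ are $L^q$-stable, and $\pi_T^k$ has optimal approximation properties.

We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the $L^2(X)$ product and norm, omitting $X=\Omega$. Gradients are taken cell by cell. For integer $l$, $|w|_l$ is the broken $H^l(\mathcal T_h)$ seminorm. For non-integer $l$ it is the $H^l(\Omega)$ norm.

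The sum $\sum_{T,F}$ runs over cells and their faces, and $\sum_F^{\rm i}$ over interior faces. The outward normal to $T$ on $F$ is $n_{TF}$. On a face between $T_1$ and $T_2$ we set $n_F=n_{T_1F}$, $[\phi]=\phi_{T_1}-\phi_{T_2}$ and $\{\phi\}=\frac12(\phi_{T_1}+\phi_{T_2})$.

The space $U_h$ consists of the vectors $v=((v_T),(v_F))$ with $v_T\in P^k(T)^d$, $v_F\in P^k(F)^d$, and $v_F=0$ on $\partial\Omega$. The pressure space is $Q_h=P^k(\mathcal T_h)\cap L^2_0(\Omega)$. For $w\in H^1_0(\Omega)^d$ let $Iw=((\pi_T^kw),(\pi_F^kw))$.

Define $G_Tv\in P^k(T)^{d\times d}$ by
$$(G_Tv,\Sigma)_T=-(v_T,\operatorname{div}\Sigma)_T+\sum_{F\subset\partial T}(v_F,\Sigma n_{TF})_F\qquad\forall\,\Sigma\in P^k(T)^{d\times d},$$
and set $(Dv)|_T=\operatorname{tr}G_Tv$. Then $G_TIw=\pi_T^k\nabla w$. Hence $I$ maps $V=\{w\in H_0^1(\Omega)^d:\operatorname{div}w=0\}$ into $Z_h=\ker D$.

Let $p_Tv\in P^{k+1}(T)^d$ be such that $\nabla p_Tv$ is the $L^2$-projection of $G_Tv$ onto $\nabla P^{k+1}(T)^d$. Set
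$$(rv)|_T=r_Tv=v_T+(1-\pi_T^k)p_Tv .$$
Since $\nabla p_TIw$ is the projection of $\nabla w$ onto $\nabla P^{k+1}(T)^d$, we have, locally on $T$,
$$\pi_T^kr_Tv=v_T,\qquad r_TIq=q\quad(q\in P^{k+1}(T)^d),\qquad\|\nabla r_TIw\|_T\lesssim\|\nabla w\|_T.\tag{3}$$

### 2.2 A divergence-preserving reconstruction of degree k + 1

Let
$$\mathcal N^k=\{q\in(P^k)^d:\ x\cdot q\in P^k\}$$
be the Nédélec space of the first kind. It contains $(P^{k-1})^d$, hence also $\nabla P^k$, and $\mathcal N^0=\{0\}$.

We recall the Brezzi–Douglas–Marini degrees of freedom [16, §2.3]. On a simplex $\tau$, there is exactly one $w\in P^{k+1}(\tau)^d$ with given normal traces of degree $k+1$ on the faces and given moments against $\mathcal N^k$. By scaling,
$$\|w\|_\tau\lesssim h_\tau^{1/2}\|w\cdot n\|_{\partial\tau}+\sup_{q\in\mathcal N^k,\ \|q\|_\tau\le1}(w,q)_\tau.\tag{4}$$

**Lemma 1.** Let $F$ be a face of $T$ and $\phi\in P^{k+1}(F)$. There is $w\in H(\operatorname{div};T)$, of degree $\le k+1$ on each simplex, such that:

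- $w\cdot n=\phi$ on $F$ and $w\cdot n=0$ on $\partial T\setminus F$;
- $\operatorname{div}w\in P^k(T)$;
- $(w,q)_T=0$ for all $q\in\mathcal N^k$.

It can be chosen with $\|w\|_T\lesssim h_T^{1/2}\|\phi\|_F$.

*Proof.* Extend $\phi$ by zero to $\partial T$. Define $\lambda\in P^k(T)$ by $(\lambda,g)_T=(\phi,g)_F$ for all $g\in P^k$. Then $\|\lambda\|_T\lesssim h_T^{-1/2}\|\phi\|_F$.

Choose a spanning tree of the face-adjacency graph of the simplices in $T$. Define outward fluxes $\phi_\tau$ on each $\partial\tau$ as follows. They equal $\phi$ on $\partial T$ and vanish on interior faces outside the tree. On tree faces they are constants, with opposite signs on the two sides, chosen so that
$$\int_{\partial\tau}\phi_\tau=\int_\tau\lambda\qquad\text{for every }\tau .$$
These constants are determined from the leaves to the root. The equation at the root holds because $\int_T\lambda=\int_F\phi$. The total flux through a tree face is at most $\|\phi\|_{L^1(F)}+\|\lambda\|_{L^1(T)}$, so $\|\phi_\tau\|_{\partial\tau}\lesssim\|\phi\|_F$.

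The functional $\nabla g\mapsto(\phi_\tau,g)_{\partial\tau}-(\lambda,g)_\tau$ is therefore well defined on $\nabla P^k\subset L^2(\tau)^d$. Taking $g$ of mean zero shows that its norm is $\lesssim h_T^{1/2}\|\phi\|_F$. Extend it to $\mathcal N^k$ with the same norm. Let $w_1|_\tau$ have these moments and the normal trace $\phi_\tau$.

Then $w_1\in H(\operatorname{div};T)$, and $\|w_1\|_T\lesssim h_T^{1/2}\|\phi\|_F$ by (4). Integration by parts on each $\tau$ gives $\operatorname{div}w_1=\lambda$. The definition of $\lambda$ then gives $(w_1,\nabla g)_T=0$ for $g\in P^k$.

Fix one simplex $\tau_0\subset T$. Let $w_2\in P^{k+1}(\tau_0)^d$ have zero normal trace and satisfy $(w_2,q)_{\tau_0}=(w_1,q)_T$ for $q\in\mathcal N^k$. Extend it by zero. Testing with $q\in\nabla P^k$ gives $\operatorname{div}w_2=0$. Since $\|q\|_T\lesssim\|q\|_{\tau_0}$ for $q\in\mathcal N^k$, (4) gives $\|w_2\|_T\lesssim\|w_1\|_T$. Take $w=w_1-w_2$. ∎

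Let $\mathcal L_{TF}\phi$ be the piecewise polynomial field of least $L^2$ norm with the three listed properties. It is linear in $\phi$ and obeys the bound of Lemma 1.

For $v\in U_h$ define the enriched face values
$$\hat v_F=v_F+(1-\pi_F^k)\{rv\}\ \text{ on interior faces},\qquad\hat v_F=0\ \text{ on }\partial\Omega.$$
Then define
$$\delta_{TF}v=\hat v_F-r_Tv|_F,\qquad\mathcal C_{TF}v=\mathcal L_{TF}(\delta_{TF}v\cdot n_{TF}),$$
$$(\mathcal Cv)|_T=\sum_{F\subset\partial T}\mathcal C_{TF}v,\qquad Rv=rv+\mathcal Cv.$$
On $\partial T$, $\delta v$ denotes the function equal to $\delta_{TF}v$ on each $F$. We have
$$\|\mathcal Cv\|_T\lesssim h_T^{1/2}\|\delta v\|_{\partial T},\qquad(\mathcal Cv,q)_T=0\quad(q\in\mathcal N^k),\qquad[rv]=\delta_{T_2F}v-\delta_{T_1F}v.\tag{5}$$

Since $Rv\cdot n_{TF}=\hat v_F\cdot n_{TF}$, the field $Rv$ lies in $H_0(\operatorname{div};\Omega)$. For $g\in P^k(T)$, (3) and (5) give
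$$(\operatorname{div}Rv,g)_T=-(v_T,\nabla g)_T+\sum_F(v_F\cdot n_{TF},g)_F=(Dv,g)_T.$$
Hence $\operatorname{div}Rv=Dv$. In particular,
$$(\nabla g,Rz)=0\qquad\forall g\in H^1(\Omega),\ z\in Z_h.\tag{6}$$

### 2.3 The discrete problem

The mass, viscous and penalty forms are
$$\begin{aligned}
m(v,z)&=\sum_{T,F}\Big(\tfrac1{N_T}\big(r_Tv+N_T\mathcal C_{TF}v,\ r_Tz+N_T\mathcal C_{TF}z\big)_T+h_T(\delta_{TF}v,\delta_{TF}z)_F\Big),\\
a(v,z)&=\sum_T(G_Tv,G_Tz)_T+\sum_{T,F}h_T^{-1}(\pi_F^k\delta_{TF}v,\pi_F^k\delta_{TF}z)_F,\\
s(v,z)&=\sum_{T,F}(\delta_{TF}v,\delta_{TF}z)_F+\sum\nolimits_F^{\rm i}h_F^2([\nabla rv],[\nabla rz])_F.
\end{aligned}$$
They induce $\|\cdot\|_m$, $\|\cdot\|_a$ and $|\cdot|_s$. Since $\pi_F^k\delta_{TF}v=v_F-\pi_F^kr_Tv$, the form $a$ is the usual cell-local HHO form.

The convective form $c$ is defined by
$$B(b;\phi,\psi)=((b\cdot\nabla)\phi,\psi)-\sum\nolimits_F^{\rm i}((b\cdot n_F)[\phi],\{\psi\})_F,$$
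$$c(w;v,z)=B(Rw;rv,rz)+((rw\cdot\nabla)rv,\mathcal Cz)-((rw\cdot\nabla)rz,\mathcal Cv).$$
If $b\in RZ_h$ or $b\in V\cap W^{1,\infty}$, cellwise integration by parts gives $B(b;\phi,\psi)=-B(b;\psi,\phi)$. Therefore
$$c(w;v,z)=-c(w;z,v)\qquad\forall w\in Z_h.\tag{7}$$

Fix $\beta\ge0$. The scheme seeks $u_h(t)\in Z_h$ and $p_h(t)\in Q_h$ with $u_h(0)=Iu(0)$ and
$$m(\dot u_h,z)+\nu a(u_h,z)+\beta s(u_h,z)+c(u_h;u_h,z)-(p_h,Dz)=(f,Rz)\qquad\forall z\in U_h.\tag{8}$$

**Stencil.** The quantities $\hat v_F$, $\delta_{TF}v$ and $\mathcal C_{TF}v$ depend only on the unknowns attached to the cells adjacent to $F$ and to their faces. No term in (8) multiplies such quantities for two different faces. This gives the stencil stated in Section 1.

**Well-posedness.** By Lemma 2 below, $m$ is an inner product and $\|Rv\|\le\|v\|_m$. Tested on $Z_h$, (8) is an ordinary differential equation with quadratic nonlinearity. By (7),
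$$\tfrac12\tfrac{d}{dt}\|u_h\|_m^2+\nu\|u_h\|_a^2+\beta|u_h|_s^2=(f,Ru_h)\le\|f\|\,\|u_h\|_m.\tag{9}$$
So there is a unique global solution for $f\in L^1(L^2)$. The pressure exists and is unique because $D$ maps $U_h$ onto $Q_h$, as $DIw$ is the projection of $\operatorname{div}w$. By (6), adding a gradient to $f$ does not change $u_h$.

## 3. Main results

Let $f\in L^1(L^2)$, and let $u$ solve (1) with
$$u\in W^{1,1}(0,t_F;V)\cap L^1(W^{1,\infty})\cap L^2\big(H^2(\Omega)\cap H^{k+2}(\mathcal T_h)\big).$$
Then $p(t)\in H^1(\Omega)$ for almost every $t$. Set
$$L(t)=\|\nabla u(t)\|_{L^\infty},\qquad M(t)=\|u(t)\|_{L^\infty},\qquad S(t)=|u(t)|_{k+2}.$$
Let $e=u_h-Iu$ and
$$\mathcal E^2=\max_{[0,t_F]}\|e\|_m^2+\int_0^{t_F}\big(\nu\|e\|_a^2+\beta|e|_s^2\big).$$
The norms $L^q_t$ below are taken over $(0,t_F)$.

**Theorem 1.** There is $C_0\lesssim1$ such that, with $\Gamma=\exp(C_0\|L\|_{L^1_t})$, the following bounds hold for all $\nu>0$.

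(a) For every $\beta\ge0$,
$$\mathcal E\lesssim\Gamma h^{k+1}\Big((\nu+\beta h)^{1/2}\|S\|_{L^2_t}+\|(M+hL)S\|_{L^1_t}+\big\||\partial_tu|_{k+1}\big\|_{L^1_t}\Big).$$

(b) For every $\beta>0$,
$$\mathcal E\lesssim\Gamma\nu^{1/2}h^{k+1}\|S\|_{L^2_t}+\Gamma h^{k+3/2}\Big(\|(\beta^{1/2}+\beta^{-1/2}M)S\|_{L^2_t}+h^{1/2}\|LS\|_{L^1_t}+\|\partial_tu\|_{L^1(H^{k+3/2})}\Big).$$

Moreover, $\|u-Ru_h\|\lesssim\|e\|_m+h^l|u|_l$ for $1\le l\le k+2$.

The right-hand side of (a) is finite under (2). Part (a) allows $\beta=0$, that is, no convective stabilisation.

**Theorem 2.** Let $\Omega$ be convex and $\beta>0$. Suppose that the norm of $u$ in $W^{1,1}(0,t_F;H^{k+2}(\Omega))\cap L^1(W^{1,\infty})$ is at most $K_0$. Then, for all $\nu\in(0,1]$,
$$\max_{[0,t_F]}\big(\|e\|_m+\|u-Ru_h\|\big)\le K\,\frac{h^{k+2}}{\sqrt{\nu+h}}\le Kh^{k+3/2}.$$
Here $K$ depends only on $K_0$, $\beta$, $t_F$, $\Omega$, $k$ and the mesh regularity.

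**Theorem 3.** Let $\Omega=(0,1)^2$, and fix $k\ge0$, $\beta>0$ and $t_F>0$. There are a regular mesh family, a constant $c_*>0$, and smooth divergence-free fields $u^{(h)}$, bounded in $W^{k+2,\infty}$ uniformly in $h$, with the following property. For all small $h$ and all $0<\nu\le h^2$, the scheme applied to the stationary solution $u^{(h)}$, with the corresponding force, satisfies
$$\max_{[0,t_F]}\|u^{(h)}-Ru_h\|\ge c_*h^{k+3/2}.$$

## 4. Norms, interpolation and the key identity

Set
$$j_T(v)^2=\|\delta v\|_{\partial T}^2+\sum_{F\subset\partial T\setminus\partial\Omega}h_F^2\|[\nabla rv]\|_F^2,\qquad J_i(v)^2=\sum_Th_T^i\,j_T(v)^2 .$$

**Lemma 2.** For $v\in U_h$,
$$\|Rv\|\le\|v\|_m\simeq\|Rv\|+J_1(v)\simeq\|rv\|+J_1(v),$$
$$\|v\|_a\simeq\|\nabla rv\|+J_{-1}(v),\qquad|v|_s\simeq J_0(v)\le h^{1/2}J_{-1}(v).$$

*Proof.* Expanding $m$ gives $m(v,z)=(Rv,Rz)+\mu(v,z)$, where
$$\mu(v,z)=\sum_{T,F}N_T(\mathcal C_{TF}v,\mathcal C_{TF}z)_T-(\mathcal Cv,\mathcal Cz)+\sum_Th_T(\delta v,\delta z)_{\partial T}.$$
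Since $\|\mathcal Cv\|_T^2\le N_T\sum_F\|\mathcal C_{TF}v\|_T^2$, Lemma 1 gives
$$\mu(v,v)\simeq\sum_Th_T\|\delta v\|_{\partial T}^2.\tag{10}$$
Trace and inverse inequalities give
$$h_F\|[\nabla rv]\|_F^2\lesssim\|\nabla rv\|_{T_1\cup T_2}^2\lesssim h_F^{-2}\|rv\|_{T_1\cup T_2}^2.$$
Together with (5), these prove the statements on $\|v\|_m$.

In the definition of $G_T$ we may replace $v_T$ by $r_Tv$ and $v_F$ by $\hat v_F$. Integrating by parts gives
$$(G_Tv,\Sigma)_T=(\nabla r_Tv,\Sigma)_T+\sum_F(\delta_{TF}v,\Sigma n_{TF})_F\qquad\forall\,\Sigma\in P^k(T)^{d\times d}.\tag{11}$$
Thus $\|G_Tv-\nabla r_Tv\|_T^2\lesssim h_T^{-1}\sum_F\|\pi_F^k\delta_{TF}v\|_F^2$.

The remaining part $(1-\pi_F^k)\delta_{TF}v$ equals $\frac12(1-\pi_F^k)(r_{T'}v-r_Tv)$ on a face shared with $T'$. It equals $-(1-\pi_F^k)r_Tv$ on a boundary face. Since $\|(1-\pi_F^k)r_Tv\|_F\lesssim h_T^{1/2}\|\nabla r_Tv\|_T$, the statement on $\|v\|_a$ follows. The statement on $|v|_s$ is immediate. ∎

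We have $v_T=\pi_T^kr_Tv$ and $v_F=\pi_F^k(r_Tv+\delta_{TF}v)$. Hence $\|\cdot\|_m$ and $\|\cdot\|_a$ control the usual discrete $L^2$ and $H^1$ norms of HHO, and $\mathcal E$ is at least as strong as the error measure of the main theorem of [1].

For $w\in H_0^1(\Omega)^d$ define
$$\varepsilon_T(w)=\sum_{T'}h_{T'}\min_{q\in P^{k+1}(T')^d}\|\nabla(w-q)\|_{T'},\qquad\varepsilon(w)^2=\sum_T\varepsilon_T(w)^2,$$
where $T'$ runs over $T$ and its face neighbours. For integer $1\le l\le k+2$ we have $\varepsilon_T(w)\lesssim h_T^l\sum_{T'}|w|_{H^l(T')}$. Also, $\varepsilon(w)$ is equivalent to the $L^2$ norm of an expression linear in $w$. Operator interpolation therefore gives
$$\varepsilon(w)\lesssim h^l|w|_l\qquad\text{for all real }l\in[1,k+2].\tag{12}$$

**Lemma 3.** Let $w\in H_0^1(\Omega)^d$, $\rho=w-rIw$ and $\eta=w-RIw=\rho-\mathcal CIw$.

(i) For each face $F$ of $T$, and either trace of $\rho$ on $F$,
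$$\|\rho\|_T+h_T\|\nabla\rho\|_T+\|\mathcal CIw\|_T+\|\eta\|_T+h_T^{1/2}\big(\|\rho\|_F+\|\delta_{TF}Iw\|_F+\|\eta\cdot n_{TF}\|_F\big)\lesssim\varepsilon_T(w).$$

(ii) If $w\in W^{1,\infty}$, then
$$h_T\|\nabla rIw\|_{L^\infty(T)}+\|\rho\|_{L^\infty(T)}+\|\mathcal CIw\|_{L^\infty(T)}\lesssim h_T\|\nabla w\|_{L^\infty}.$$

(iii) If $w\in H^2(\Omega)^d$ and $l\in\{2,\dots,k+2\}$, then $J_{-1}(Iw)\lesssim h^{l-1}|w|_l$ and $|Iw|_s\lesssim h^{l-1/2}|w|_l$.

*Proof.* (i) By (3), $\|\nabla\rho\|_T\lesssim\min_q\|\nabla(w-q)\|_T$, and $\rho$ is orthogonal to $P^k(T)^d$. The Poincaré and trace inequalities give the bounds on $\rho$. On a face shared with $T'$,
$$\delta_{TF}Iw=\pi_F^k\rho_T+\tfrac12(1-\pi_F^k)(\rho_T-\rho_{T'}).$$
On a boundary face, $\delta_{TF}Iw=\rho_T$. The other bounds follow from (5) and $\eta\cdot n_{TF}=(\rho_T-\delta_{TF}Iw)\cdot n_{TF}$.

(ii) Apply the $L^2$–$L^\infty$ inverse inequality to $\nabla rIw$ and, on each simplex, to $\mathcal CIw$. Then use (3), (i) and $\varepsilon_T(w)\lesssim h_T^{1+d/2}\|\nabla w\|_{L^\infty}$. The bound on $\rho$ follows because $\rho$ has mean zero on $T$.

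(iii) We have $[\nabla rIw]=-[\nabla\rho]$ and $\nabla\rho=(1-\pi_T^k)\nabla w+\pi_T^k\nabla\rho$. Hence $\|\nabla\rho_T\|_F\lesssim h_T^{l-3/2}|w|_{H^l(T)}$. Combine this with (i) and Lemma 2. ∎

The error $\eta$ need not be orthogonal to piecewise polynomials of degree $k$. However, its product with such a polynomial depends only on the jumps across the original mesh faces.

**Lemma 4 (key identity).** Let $w\in V$ and $\eta=w-RIw$. Choose a point $x_F$ in each face $F$. For every $q\in P^k(\mathcal T_h)^d$,
$$(\eta,q)=\frac1{k+1}\sum\nolimits_F^{\rm i}\big(\eta\cdot n_F,\ (x-x_F)\cdot[q]\big)_F .$$

*Proof.* The field $\eta$ lies in $H_0(\operatorname{div};\Omega)$ and is divergence-free. By (3) and (5), it is orthogonal to $\mathcal N^k$ on each cell. On each face, $\eta\cdot n$ is orthogonal to $P^k(F)$, because $\pi_F^k\hat v_F=\pi_F^kw$ for $v=Iw$.

Put $g_T=x\cdot q_T/(k+1)\in P^{k+1}$. By Euler's identity, the terms of degree $k+1$ cancel in
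$$x\cdot(q_T-\nabla g_T)=(k+1)g_T-x\cdot\nabla g_T.$$
So $q_T-\nabla g_T\in\mathcal N^k$, and
$$(\eta,q_T)_T=(\eta,\nabla g_T)_T=\sum_{F\subset\partial T}(\eta\cdot n_{TF},g_T)_F.$$
On $F$ we may subtract from $g_T$ the polynomial $x_F\cdot q_T/(k+1)$, which has degree $\le k$. Summing over $T$ proves the identity. ∎

## 5. Proof of Theorem 1

Define the consistency errors
$$\begin{aligned}
E_m(w;z)&=(w,Rz)-m(Iw,z),\\
E_a(w;z)&=(-\Delta w,Rz)-a(Iw,z),\\
E_c(w;z)&=((w\cdot\nabla)w,Rz)-c(Iw;Iw,z).
\end{aligned}$$

**Lemma 5.** Let $w\in H_0^1(\Omega)^d$ and $z\in U_h$. Then
$$|E_m(w;z)|\lesssim\varepsilon(w)\|z\|_m.$$
If also $w\in H^2(\Omega)^d$ and $l\in\{2,\dots,k+2\}$, then
$$|E_a(w;z)|\lesssim h^{l-1}|w|_l\,J_{-1}(z).$$

*Proof.* We have $E_m(w;z)=(\eta,Rz)-\mu(Iw,z)$. The first bound follows from (10) and Lemma 3(i).

Since $\hat z_F$ is single-valued and vanishes on $\partial\Omega$,
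$$(-\Delta w,rz)=(\nabla w,\nabla rz)+\sum_{T,F}(\nabla w\,n_{TF},\delta_{TF}z)_F.$$
Subtract $a(Iw,z)$, using (11) with $\Sigma=G_TIw=\pi_T^k\nabla w$. Let $\sigma_T=(1-\pi_T^k)\nabla w$. This tensor is orthogonal to $\nabla r_Tz$. By (5), $\mathcal Cz$ is orthogonal to $\operatorname{div}\pi_T^k\nabla w\in(P^{k-1})^d$. Therefore
$$E_a(w;z)=\sum_{T,F}\big(\sigma_Tn_{TF}-h_T^{-1}\pi_F^k\delta_{TF}Iw,\ \delta_{TF}z\big)_F-\sum_T(\operatorname{div}\sigma_T,\mathcal Cz)_T.$$
Conclude with (5), Lemma 3(i), and the approximation bound
$$h_T^{1/2}\|\sigma_T\|_{\partial T}+h_T\|\operatorname{div}\sigma_T\|_T\lesssim h_T^{l-1}|w|_{H^l(T)}.\qquad∎$$

**Lemma 6.** Let $w\in V\cap W^{1,\infty}$, $L=\|\nabla w\|_{L^\infty}$ and $M=\|w\|_{L^\infty}$. For $v,z\in U_h$,
$$|c(v;Iw,z)|\lesssim L\|v\|_m\|z\|_m,\tag{13}$$
$$|E_c(w;z)|\lesssim|w|_{k+2}\Big(Lh^{k+2}\|z\|_m+M\min\big\{h^{k+1}\|z\|_m,\ h^{k+3/2}|z|_s\big\}\Big).\tag{14}$$

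*Proof.* Write $W=rIw$ and $Z=rz$, and let $\rho,\eta$ be as in Lemma 3. By Lemma 3(ii), pointwise,
$$|\nabla W|\lesssim L,\qquad|\rho|+|\mathcal CIw|\lesssim h_TL,\qquad|[W]|=|[\rho]|\lesssim h_FL.\tag{15}$$
Using also the inverse inequality for $\nabla Z$, we get
$$|c(v;Iw,z)|\lesssim L\Big(\|Rv\|\|Z\|+\sum\nolimits_F^{\rm i}h_F\|\hat v_F\|_F\|\{Z\}\|_F+\|rv\|\|\mathcal Cz\|+\|rv\|\|Z\|\Big).$$
Since $\hat v_F=r_Tv+\delta_{TF}v$, trace inequalities and Lemma 2 give (13).

For (14), the definitions give
$$E_c(w;z)=B(\eta;W,Z)+B(w;\rho,Z)+\big((w\cdot\nabla)\rho+(\rho\cdot\nabla)W,\mathcal Cz\big)+((W\cdot\nabla)Z,\mathcal CIw).$$
Use $B(w;\rho,Z)=-B(w;Z,\rho)$, then $W=w-\rho$ and $\eta=\rho-\mathcal CIw$. This yields $E_c=X_1+X_2-X_3$, where
$$\begin{aligned}
X_1&=B(\eta;W,Z)+((\rho\cdot\nabla)W,\mathcal Cz)-((\rho\cdot\nabla)Z,\mathcal CIw),\\
X_2&=\sum\nolimits_F^{\rm i}((w\cdot n_F)[Z],\{\rho\})_F+((w\cdot\nabla)\rho,\mathcal Cz),\\
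X_3&=((w\cdot\nabla)Z,\eta).
\end{aligned}$$

By (15) and Lemma 3(i),
$$|X_1|\lesssim L\Big(\|\eta\|\|Z\|+\sum\nolimits_F^{\rm i}h_F\|\eta\cdot n_F\|_F\|\{Z\}\|_F+\|\rho\|\|\mathcal Cz\|+\|Z\|\|\mathcal CIw\|\Big)\lesssim L\varepsilon(w)\|z\|_m .$$

Put $\Theta=\sum_Th_T^{-1/2}\varepsilon_T(w)\,j_T(z)$. By (5) and Lemma 3(i), $|X_2|\lesssim M\Theta$.

For $X_3$, let $\bar w_T$ be the mean of $w$ on $T$, and set $q_T=(\bar w_T\cdot\nabla)Z\in P^k(T)^d$. Since $|w-\bar w_T|\lesssim h_TL$ on $\overline T$, inverse inequalities give
$$\|(w\cdot\nabla)Z-q\|_T\lesssim L\|Z\|_T,\qquad\|[q]\|_F\lesssim M\|[\nabla Z]\|_F+Lh_F^{-1/2}\|Z\|_{T_1\cup T_2}.$$
Lemmas 4 and 3(i) now give
$$|X_3|\lesssim L\|Z\|\|\eta\|+\sum\nolimits_F^{\rm i}h_F\|\eta\cdot n_F\|_F\|[q]\|_F\lesssim L\varepsilon(w)\|z\|_m+M\Theta .$$

Finally, the local bound on $\varepsilon_T(w)$ and the Cauchy–Schwarz inequality give
$$\Theta\lesssim|w|_{k+2}\min\{h^{k+1}J_1(z),\ h^{k+3/2}J_0(z)\}.$$
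With (12) and Lemma 2, this proves (14). ∎

We use Gronwall's inequality in the following form. Suppose $y'+g_0\le\ell y+g_1\sqrt y+g_2$, where $y,\ell,g_0,g_1,g_2\ge0$. Then
$$\max y+\int g_0\lesssim\exp\Big(\int\ell\Big)\Big(y(0)+\Big(\int g_1\Big)^2+\int g_2\Big).\tag{16}$$
Indeed, $Y(t)=\exp(-\int_0^t\ell)\,\big(y(t)+\int_0^tg_0\big)$ satisfies $Y'\le g_1\sqrt Y+g_2$. Integrate this and absorb $\max\sqrt Y$ by Young's inequality.

*Proof of Theorem 1.* Test (1) with $Rz$, for $z\in Z_h$. The pressure disappears by (6). Comparing with (8) gives
$$\begin{aligned}
m(\dot e,z)&+\nu a(e,z)+\beta s(e,z)+c(u_h;e,z)+c(e;Iu,z)\\
&=E_m(\partial_tu;z)+\nu E_a(u;z)-\beta s(Iu,z)+E_c(u;z).
\end{aligned}\tag{17}$$
Take $z=e\in Z_h$. By (7), $c(u_h;e,e)=0$. By (13), $|c(e;Iu,e)|\lesssim L\|e\|_m^2$. Lemmas 2, 3(iii) and 5 give
$$|\nu E_a(u;e)|+|\beta s(Iu,e)|\lesssim\nu h^{k+1}S\|e\|_a+\beta h^{k+3/2}S|e|_s.$$
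Bound $E_m$ by Lemma 5 and (12), and $E_c$ by (14). Young's inequality then gives
$$\tfrac d{dt}\|e\|_m^2+\nu\|e\|_a^2+\beta|e|_s^2\lesssim L\|e\|_m^2+g_1\|e\|_m+g_2 .$$

With the first entry of the minimum in (14), we can take
$$g_1=h^{k+1}\big((M+hL)S+|\partial_tu|_{k+1}\big),\qquad g_2=(\nu+\beta h)h^{2k+2}S^2.$$
With the second entry and $\beta>0$, we can take
$$g_1=h^{k+2}LS+h^{k+3/2}|\partial_tu|_{k+3/2},\qquad g_2=\big(\nu+h(\beta+M^2/\beta)\big)h^{2k+2}S^2.$$
Since $e(0)=0$, (16) proves (a) and (b). The last assertion follows from $u-Ru_h=(u-RIu)-Re$, Lemma 3(i) and (12). ∎

## 6. Proof of Theorem 2

Hidden constants may now depend on $\beta$. The hypothesis bounds $S$ and $M$ uniformly in time. If $\nu\le h$, the result follows from Theorem 1(b). So assume $h\le\nu\le1$. Then Theorem 1(b) gives
$$\int_0^{t_F}\|e\|_a^2\le Kh^{2k+2}\le Kh^2.\tag{18}$$

**Step 1: a Stokes corrector.** Let $A=a+(\beta/\nu)s$ and $E(w;z)=(-\Delta w,Rz)-A(Iw,z)$. Since $\nu\ge h$, Lemma 2 gives $\nu^{-1}|s(v,z)|\lesssim J_{-1}(v)J_{-1}(z)$. By Lemmas 3(iii) and 5,
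$$|E(w;z)|\lesssim h^{l-1}|w|_l\,J_{-1}(z),\qquad l=2,\dots,k+2.\tag{19}$$
For $w\in V\cap H^{k+2}$, define $\xi(w)\in Z_h$ by $A(\xi(w),z)=E(w;z)$ for all $z\in Z_h$. We claim that
$$\|\xi(w)\|_m+h\|\xi(w)\|_a\lesssim h^{k+2}|w|_{k+2}.\tag{20}$$

The bound on $\|\xi\|_a$ follows from (19) with $z=\xi$. For the other bound, let $\varphi\in V$ solve the Stokes problem $-\Delta\varphi+\nabla g=R\xi$. On a convex polygon or polyhedron, $\|\varphi\|_{H^2}+\|\nabla g\|\lesssim\|R\xi\|$ [18, 19]. Using (6), the symmetry of $A$, and $I\varphi\in Z_h$, we get
$$\|R\xi\|^2=(-\Delta\varphi,R\xi)=E(\varphi;\xi)+E(w;I\varphi).$$
By (19) and Lemma 3(iii), the right-hand side is
$$\lesssim h|\varphi|_2\,J_{-1}(\xi)+h^{k+1}|w|_{k+2}\,J_{-1}(I\varphi)\lesssim h^{k+2}|w|_{k+2}\|R\xi\|.$$
Since $J_1(\xi)\le hJ_{-1}(\xi)$, Lemma 2 proves (20).

**Step 2: a trilinear bound.** For $v\in U_h$, let $v^\sharp$ be the piecewise constant function with
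$$v^\sharp|_T=\|r_Tv\|_{L^\infty(T)}+\|\delta v\|_{L^\infty(\partial T)}.$$
On $T$ and its faces, the quantities $|r_Tv|$, $h_T|\nabla r_Tv|$, $|\mathcal Cv|$ and $|\hat v_F|$ are all $\lesssim v^\sharp|_T$. Estimating each term of $c$ and using (5) gives
$$\begin{aligned}
|c(w;v,z)|&\lesssim\sum_T\|w^\sharp z^\sharp\|_T\Big(\|\nabla rv\|_T+h_T^{-1}\|\mathcal Cv\|_T+h_T^{-1/2}\|[rv]\|_{\partial T\setminus\partial\Omega}\Big)\\
&\lesssim\|w^\sharp z^\sharp\|\,\|v\|_a.
\end{aligned}\tag{21}$$
We also have
$$\|v^\sharp\|\lesssim\|v\|_m,\qquad\|(Iu)^\sharp\|_{L^\infty}\lesssim M,\qquad\|v^\sharp\|_{L^4}\lesssim\|v\|_a.\tag{22}$$

The first bound follows from inverse inequalities. The second follows from the $L^\infty$-stability of the projectors and
$$\|r_Tv\|_T\lesssim\|v_T\|_T+h_T\|G_Tv\|_T\lesssim\|v_T\|_T+h_T^{1/2}\sum_F\|v_F\|_F.$$

For the third, use the discrete Sobolev inequality [17, Theorem 5.3]. For broken polynomials $\phi$ it reads
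$$\|\phi\|_{L^4}^2\lesssim\|\nabla\phi\|^2+\sum_Fh_F^{-1}\|[\phi]\|_F^2,$$
where $[\phi]=\phi$ on boundary faces. It gives $\|rv\|_{L^4}\lesssim\|v\|_a$, which controls the first part of $v^\sharp$ by an inverse inequality. The second part satisfies
$$\sum_T|T|\,\|\delta v\|_{L^\infty(\partial T)}^4\lesssim\sum_Th_T^{4-d}\big(h_T^{-1}\|\delta v\|_{\partial T}^2\big)^2\le J_{-1}(v)^4 .$$

**Step 3: the energy estimate.** Let $\xi=\xi(u(t))$ and $\theta=e-\xi$. The map $w\mapsto\xi(w)$ is linear and independent of time, so $\dot\xi=\xi(\partial_tu)$. Take $z=\theta$ in (17). By (7),
$$-c(u_h;e,\theta)=c(u_h;\theta,\xi)=c(Iu;\theta,\xi)+c(e;\theta,\xi).$$
With the definition of $\xi$, this gives
$$\begin{aligned}
\tfrac12\tfrac d{dt}\|\theta\|_m^2+\nu A(\theta,\theta)={}&E_m(\partial_tu;\theta)-m(\dot\xi,\theta)+E_c(u;\theta)\\
&-c(e;Iu,\theta)+c(Iu;\theta,\xi)+c(e;\theta,\xi).
\end{aligned}$$
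Lemmas 5 and 6, the bounds (20)–(22), and $|\theta|_s\lesssim h^{1/2}\|\theta\|_a$ give
$$\begin{aligned}
|E_m(\partial_tu;\theta)|+|m(\dot\xi,\theta)|&\le Kh^{k+2}|\partial_tu|_{k+2}\|\theta\|_m,\\
|E_c(u;\theta)|+|c(Iu;\theta,\xi)|&\le Kh^{k+2}\big(L\|\theta\|_m+\|\theta\|_a\big),\\
|c(e;Iu,\theta)|&\le KL\big(\|\theta\|_m+h^{k+2}\big)\|\theta\|_m,\\
|c(e;\theta,\xi)|&\le Kh^{k+1}\|e\|_a\|\theta\|_a.
\end{aligned}$$
Absorbing the factors $\|\theta\|_a$ into $\nu A(\theta,\theta)$, we obtain
$$\tfrac d{dt}\|\theta\|_m^2\le KL\|\theta\|_m^2+Kh^{k+2}\big(L+|\partial_tu|_{k+2}\big)\|\theta\|_m+\frac K\nu\big(h^{2k+4}+h^{2k+2}\|e\|_a^2\big).$$
By (20), $\|\theta(0)\|_m\le Kh^{k+2}$. Hence (16) and (18) give $\max\|\theta\|_m\le K\nu^{-1/2}h^{k+2}$. Since $\nu\ge(\nu+h)/2$, the theorem follows from (20) and the last assertion of Theorem 1. ∎

## 7. Proof of Theorem 3

**The meshes.** Start from a uniform square grid. Replace every interior edge by a scaled copy of a fixed, slightly bent polygonal arc whose $k+2$ segments lie on distinct lines. Each segment is a face. Up to translation and scaling there are finitely many cells. Triangulating each cell with its own vertices shows that the family is regular.

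A polynomial of degree $\le k+1$ that vanishes on $k+2$ distinct lines is zero. So the $L^2$ norm on an arc is a norm on $P^{k+1}(\mathbb R^2)$. Apply this to $r_{T_1}v-r_{T_2}v$. Scaling and (5) give
$$\Big(\sum\nolimits_F^{\rm i}\|[\partial_1^jrv]\|_F^2\Big)^{1/2}\lesssim h^{-j}|v|_s,\qquad0\le j\le k+1.\tag{23}$$

**The solutions.** Fix a nonzero $\chi\in C_c^\infty(\Omega)$, and let $\gamma>0$ be a small constant chosen below. Hidden constants may now depend on $\chi$, $\beta$ and $t_F$, but not on $\gamma$. Set
$$\alpha=\gamma h^{k+3/2},\qquad\omega=\alpha^{-1/(k+2)},\qquad u=u^{(h)}=\frac\alpha\omega\,(\partial_2,-\partial_1)\big(\chi\sin\omega x_1\big).$$
As $h\to0$, we have $\omega\to\infty$ and $\omega h\to0$. So assume $1\le\omega\le1/h$. For each fixed $j$ we have $|\nabla^ju|\lesssim\alpha\omega^j$. Thus $u$ is bounded in $W^{k+2,\infty}$.

The field $u$ solves (1) with $p=0$ and $f=-\nu\Delta u+(u\cdot\nabla)u$. For $\nu\le h^2$,
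$$\|f\|\lesssim\nu\alpha\omega^2+\alpha^2\omega\lesssim\alpha.$$
By (10) and Lemma 3(i), $\|Iu\|_m\lesssim\|u\|+h\|\nabla u\|\lesssim\alpha$. So (9) and (16) give $\int_0^{t_F}|u_h|_s^2\lesssim\alpha^2$. Fix a time at which $|u_h|_s\lesssim\alpha$.

**A test function.** Let $\psi=\partial_1^{k+2}u$ and $\phi=\partial_1^{k+2}\psi$. Then $|\partial_1^j\psi|\lesssim\omega^j$ and $\|\phi\|\lesssim1/\alpha$. Moreover,
$$|(u,\phi)|=\|\psi\|^2\longrightarrow\tfrac12\|\chi\|^2\qquad\text{as }h\to0.$$

Integrate $(ru_h,\phi)$ by parts $k+2$ times on each cell. The volume term vanishes because $ru_h$ has degree $\le k+1$. The faces have total length $\lesssim1/h$, so (23) gives
$$|(ru_h,\phi)|\lesssim\sum_{j=0}^{k+1}h^{-j}|u_h|_s\;h^{-1/2}\omega^{k+1-j}\lesssim h^{-k-3/2}\alpha=\gamma .$$
By (5), $|(\mathcal Cu_h,\phi)|\lesssim h^{1/2}|u_h|_s/\alpha\lesssim h^{1/2}$.

Choose $\gamma$ small, and then $h$ small. Then $|(u-Ru_h,\phi)|\ge\frac14\|\chi\|^2$. Dividing by $\|\phi\|$ gives $\|u-Ru_h\|\gtrsim\alpha=\gamma h^{k+3/2}$. ∎
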